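\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\KL}{\operatorname{D}_{\mathrm{KL}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A short proof of the lower-tail formula at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
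Kwan and Pham recently found a variational formula for the lower tails of subgraph counts in random graphs throughout the critical regime. They deduced it from a formula for the number of hyperedges induced by a random set of vertices in a hypergraph with small codegrees. We give a short, self-contained proof of both results, for every threshold and for both the binomial and the uniform model. The upper and lower bounds come from the same explicit change of measure, which we analyse using first and second moments and inclusion--exclusion. The proof also removes the polynomial decay assumptions from the Kwan--Pham lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

How unlikely is it for a sparse random graph $\mathbb G(n,p)$ to have far fewer triangles than expected? There are two ways to pay for such an event. We can suppress triangles individually, at a Poisson-type cost of order $n^3p^3$, or we can change the edge probabilities, at a cost of order $n^2p$. The first mechanism determines the answer when $p\ll n^{-1/2}$ (see \cite{JLR,JW}), and the second does so when $p\gg n^{-1/2}$ (see \cite{Luc,KS}).

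In the \emph{critical regime}, where $p$ has order $n^{-1/2}$, the two costs are comparable. Part of this regime was treated by Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS1,JPPS2}. Kwan and Pham~\cite{KP} then settled all of it: the rate is obtained by adding the two costs and minimising over the edge probabilities. The formula for the probability of having no triangles at all was obtained independently in \cite{JPPS3}. The purpose of this paper is to give a short proof of the Kwan--Pham theorem in its full generality.

\subsection{Subgraph counts in random graphs}
For a graph $H$ with at least two edges, let $d_2(H)=(e(H)-1)/(v(H)-2)$. We call $H$ \emph{strictly 2-balanced} if it has at least three edges and $d_2(H')<d_2(H)$ for all proper subgraphs $H'$ with at least two edges. The two costs are measured by
\[
\KL(q\,\|\,p)=\sum_i\Big(q_i\log\frac{q_i}p+(1-q_i)\log\frac{1-q_i}{1-p}\Big),\qquad
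\Phi_L(M)=\begin{cases}M-L+L\log(L/M)&\text{if }L<M,\\0&\text{otherwise.}\end{cases}
\]
Write $X_H(G)$ for the number of copies of $H$ in $G$. For $q\in[0,1]^{E(K_n)}$, write $X_H(q)$ for its expectation when each edge $i$ is present independently with probability $q_i$.

\begin{theorem}[{\cite[Theorem~1.1]{KP}}]\label{thm:graphs}
Fix a strictly 2-balanced graph $H$ and $\varepsilon,\delta>0$. Let $n$ be sufficiently large, let $N=\binom n2$, and let $L\ge0$.
\begin{enumerate}
\item If $\delta\le pn^{1/d_2(H)}\le1/\delta$ and $G\sim\mathbb G(n,p)$, then
\[
\log\Pr[X_H(G)\le L]=-\min_{q\in[0,p]^{E(K_n)}}\big(\KL(q\,\|\,p)+\Phi_L(X_H(q))\big)\pm\varepsilon pN.
\]
\item If $\delta\le mn^{1/d_2(H)-2}\le1/\delta$ and $G\sim\mathbb G(n,m)$, then
\[
\log\Pr[X_H(G)\le L]=-\min_{q\in[0,1]^{E(K_n)}:\,\sum_iq_i=m}\big(\KL(q\,\|\,m/N)+\Phi_L(X_H(q))\big)\pm\varepsilon m.
\]
\end{enumerate}
\end{theorem}

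\subsection{A general theorem for hypergraphs}
Let $\cH$ be an $r$-uniform hypergraph on a set $V$ of $N$ vertices. Let $\Delta_s$ be the largest number of hyperedges containing a given $s$-set. Let $\Gamma$ be the maximum, over distinct vertices $u,v$, of the number of $(r-1)$-sets that form a hyperedge both with $u$ and with $v$. As in \cite{KP}, we call $\cH$ \emph{$(\lambda,C;p)$-degree-bounded} if
\[
\Delta_1\le Cp^{1-r},\qquad \Delta_s\le C\lambda p^{s-r}\quad(2\le s\le r-1),\qquad \Gamma\le C\lambda p^{1-r}.
\]
For $S\subseteq V$, let $X(S)$ be the number of hyperedges inside $S$. For a weighting $q\in[0,\infty)^V$, put
\[
q^S=\prod_{v\in S}q_v,\qquad |q|=\sum_{v\in V}q_v,\qquad \cH(q)=\sum_{e\in\cH}q^e.
\]
We write $\Bin(V,p)$ for the law of a set containing each vertex independently with probability $p$.

\begin{theorem}\label{thm:main}
Given $r\ge2$ and $C,\varepsilon>0$, there is $\lambda>0$ with the following property. Let $0<p\le\lambda$, let $\cH$ be a $(\lambda,C;p)$-degree-bounded $r$-uniform hypergraph on $N$ vertices, and let $L\ge0$.
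\begin{enumerate}
\item If $R\sim\Bin(V,p)$, then
\[
\log\Pr[X(R)\le L]=-\min_{q\in[0,p]^V}\big(\KL(q\,\|\,p)+\Phi_L(\cH(q))\big)\pm\varepsilon pN.
\]
\item If $m=pN$ is an integer, $m\ge1/\lambda$, and $R$ is a uniformly random $m$-subset of $V$, then
\[
\log\Pr[X(R)\le L]=-\min_{q\in[0,1]^V:\,|q|=m}\big(\KL(q\,\|\,p)+\Phi_L(\cH(q))\big)\pm\varepsilon m.
\]
\end{enumerate}
\end{theorem}

This contains all four general theorems of Kwan and Pham \cite[Theorems~1.12--1.15]{KP}. Their lower bounds assume in addition that $\lambda=N^{-\nu}$ and $N^{\nu-1}<p<N^{-\nu}$ for a fixed $\nu>0$. They expected these assumptions to be unnecessary \cite[Remark~1.16]{KP}, and for $L=0$ in the binomial model this was shown in \cite{JPPS3}.

\subsection{Relation to earlier proofs}
The upper bound in \cite{KP} estimates the entropy of the conditioned random set by exposing it in random batches, and uses an adaptation of a decomposition theorem of Kozma and Samotij~\cite{KS}. The lower bound adapts Guo and Warnke's unpublished analysis of a semi-random process (see \cite[Appendix~C]{KP}), and reaches general $L$ and $q$ through two subsampling arguments. The proof in \cite{JPPS3} concerns $L=0$ in the binomial model. It reveals a small ``window'' of the conditioned set and bounds the entropy of the rest in a random order. For the lower bound, it analyses a random greedy process guided by a Belief Propagation fixed point.

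We borrow several ideas from these papers. Revealing a few coordinates to gain approximate independence is central to \cite{KS}, and to both proofs above; it is a form of the pinning technique of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}. From \cite{KP} we take the Poisson approximation via ``books'', the Chernoff-type tilt, and the reduction of the uniform model to the binomial one by capping the size, truncating and rescaling. Our process for the lower bound is a relative of the guided process in \cite{JPPS3}, whose authors also observe that the calculations for their two bounds are closely parallel. Running such a process in rounds is in the spirit of the R\"odl nibble~\cite{Rod}.

The savings come from three places.
\begin{itemize}
\item One likelihood ratio, defined using a fixed order of the vertices, gives both bounds for all $L$. No entropy inequalities or integrals over a time parameter are needed.
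\item In the upper bound, a direct second-moment calculation replaces the decomposition theorem.
\item In the lower bound, the process is tuned to the given $q$ and $L$ from the start. A single induction gives a closed formula for its inclusion probabilities, and Chebyshev's inequality does the rest.
\end{itemize}
We use no results from the papers above. We do not revisit the explicit solutions of the variational problem, or the applications to designs, that also appear in \cite{KP}.

\subsection{Organisation and notation}
Section~\ref{sec:overview} introduces the change of measure, and Section~\ref{sec:chains} contains the counting estimates. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the two theorems are deduced in Section~\ref{sec:reductions}.

To prove Theorem~\ref{thm:main}, it suffices to consider a sequence of instances with $r,C$ fixed and $p\le\lambda\to0$, and to obtain an error $o(pN)$. Asymptotic notation refers to this sequence, and is uniform over vertices, weightings and sets of bounded size. Implicit constants may depend on fixed auxiliary parameters, except that a constant in (say) $O_A(\cdot)$ depends only on $A,r,C$.

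We identify sets with their indicator vectors, so $Y^S$ is the indicator of the event $S\subseteq Y$. We write $(D)_a=D(D-1)\cdots(D-a+1)$, and use the conventions $0\log0=0$, $0^0=0/0=1$ and $L/0=\infty$ for $L>0$.

\section{Overview of proof ideas}\label{sec:overview}

\subsection{The objective function}
It is convenient to work with
\[
I_p(q)=\sum_{v\in V}\Big(q_v\log\frac{q_v}p-q_v+p\Big)\ge0,\qquad J_p(q)=I_p(q)+\Phi_L(\cH(q)).
\]
The difference $\KL(q\,\|\,p)-I_p(q)$ is always nonnegative, and it is $O(p^2N)=o(pN)$ when all $q_v$ are $O(p)$. We also have
\begin{equation}\label{eq:Phi}
\Phi_L(M)=\max_{0\le\rho\le1}\big((1-\rho)M+L\log\rho\big),\qquad\text{attained at }\rho=\min(1,L/M).
\end{equation}
Hence $\Phi_L(M)$ is nonincreasing in $L$, is nondecreasing and $1$-Lipschitz in $M$, and lies between $M/2-L$ and $M$.

\subsection{A change of measure}
Fix a linear order on $V$. We say that a hyperedge $e$ \emph{ends} at its last vertex, and write $e^-$ for the set of its other vertices. Define
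\[
\mu_v(q)=\sum_{e\text{ ends at }v}q^{e^-},\qquad D_v(S)=\sum_{e\text{ ends at }v}\one[e^-\subseteq S].
\]
Then $\sum_vq_v\mu_v(q)=\cH(q)$ and $\sum_{v\in S}D_v(S)=X(S)$. If $q\in[0,Bp]^V$, then $\mu_v(q)\le CB^{r-1}$.

Given $q$ and $\rho\in[0,1]$, put $\theta=1-\rho$. Imagine building a set $S$ by scanning the vertices in order and including $v$ with probability
\begin{equation}\label{eq:pi}
\pi_v(S)=q_v\,\rho^{D_v(S)}\,e^{\theta\mu_v(q)},
\end{equation}
which depends only on the vertices before $v$. The factor $\rho^{D_v(S)}$ discourages hyperedges. If $D_v(S)$ were Poisson with mean $\mu_v(q)$, the last factor would compensate exactly, and $v$ would be included with overall probability $q_v$. The likelihood ratio of this process with respect to $\Bin(V,p)$ is essentially
\[
\Lambda(S)=\prod_{v\in S}\frac{\pi_v(S)}p\prod_{v\in V}e^{p-\pi_v(S)}.
\]
Taking logarithms gives
\begin{equation}\label{eq:key}
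\log\Lambda(S)=\sum_{v\in S}\Big(\log\frac{q_v}p+\theta\mu_v(q)\Big)+X(S)\log\rho+pN-\sum_{v\in V}\pi_v(S).
\end{equation}
Take $\rho=\min(1,L/\cH(q))$. If we replace $S$ by $q$ in the first sum, $X(S)$ by $L$, and the last sum by $|q|$, then by \eqref{eq:Phi} the right-hand side becomes exactly $J_p(q)$.

For the upper bound we justify these replacements, on average, for the binomial set conditioned on the lower-tail event. For the lower bound we justify them for the process itself. In both cases the point is that $D_v$ is approximately Poisson. We check this using the Bonferroni inequalities: for an integer $D\ge0$,
\begin{equation}\label{eq:bonf}
\rho^D\le\sum_{a=0}^A\frac{(-\theta)^a}{a!}(D)_a\quad\text{if $A$ is even, and the reverse inequality holds if $A$ is odd.}
\end{equation}
(This is Taylor's theorem for $\theta\mapsto(1-\theta)^D$.)

\section{Chains and books}\label{sec:chains}

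The following lemma says that small connected configurations in $\cH$ are mostly tree-like. It is the only place in Sections~\ref{sec:overview}--\ref{sec:lower} where we use the bounds on $\Gamma$ and on $\Delta_s$ for $s\ge2$.

\begin{definition}
A hyperedge $e$ is \emph{pendant} at $U\subseteq V$ if $|e\cap U|=1$ and every other hyperedge inside $U\cup e$ lies inside $U$. A \emph{chain} from $U$ is a sequence of hyperedges $(e_1,\dots,e_a)$ in which each $e_i$ meets $U_{i-1}$, where $U_i=U\cup e_1\cup\dots\cup e_i$. Its \emph{new vertices} are those in $U_a\setminus U$, and its \emph{weight} is $p^{|U_a\setminus U|}$. The chain is \emph{proper} if the $e_i$ are distinct and none of them lies inside $U$. It is \emph{clean} if each $e_i$ is pendant at $U_{i-1}$. Clean chains are proper.
\end{definition}

\begin{lemma}\label{lem:chains}
Consider the chains of length $a$ from $U$, where $a$ and $|U|$ are bounded.
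\begin{enumerate}
\item Their total weight is $O(1)$.
\item The proper chains that are not clean have total weight $o(1)$.
\item Let $U'\subseteq U$, and let $q$ be a weighting with entries $O(p)$. The sum of $q^{U_a\setminus U}$ over the clean chains whose hyperedges all end in $U'$ is $\big(\sum_{v\in U'}\mu_v(q)\big)^a+o(1)$. The same holds with ``proper'' in place of ``clean''.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1) and (2) for $a=1$. There are $O(\Delta_s)$ hyperedges meeting $U$ in exactly $s$ vertices, each of weight $p^{r-s}$. Their total weight is $O(1)$ for $s\in\{1,r\}$ and $o(1)$ for $1<s<r$. It remains to count those $e$ with $|e\cap U|=1$ for which $U\cup e$ contains a hyperedge $f\ne e$ with $j=|f\setminus U|\ge1$. If $j=r-1$, then $e$ and $f$ differ only in their vertices in $U$, so there are $O(\Gamma)=o(p^{1-r})$ choices for $e$. If $j\le r-2$, there are $O(\Delta_{r-j})=o(p^{-j})$ choices for $f$. Since $e$ contains $f\setminus U$ and a vertex of $U$, there are then $O(\Delta_{j+1})=O(p^{j+1-r})$ choices for $e$. In both cases the total weight is $o(1)$.

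For general $a$, choose $e_1,\dots,e_a$ in turn and apply the above to each $U_{i-1}$. This gives (1). For (2), take the first $i$ such that $e_i$ is not pendant at $U_{i-1}$. The only hyperedges inside $U_{i-1}$ are $e_1,\dots,e_{i-1}$ and those inside $U$. So $e_i\not\subseteq U_{i-1}$, and step $i$ contributes a factor $o(1)$.

For (3), note that a pendant hyperedge $e_i$ ending in $U'$ adds exactly the vertices of $e_i^-$. The sum of $q^{e^-}$ over all $e$ ending in $U'$ is $\mu=\sum_{v\in U'}\mu_v(q)=O(1)$. Those $e$ that are not pendant at $U_{i-1}$ contribute $o(1)$ to this sum. Indeed, $O(1)$ of them lie inside $U_{i-1}$, each contributing $O(p)$, and (2) applies to the others because $q^{e^-}=O(p^{|e\setminus U_{i-1}|})$. So each step contributes a factor $\mu+o(1)$. The statement for proper chains follows from (2).
\end{proof}

Following \cite{KP}, a \emph{book} $b$ consists of a vertex $v$ (its \emph{spine}) and a possibly empty sequence of distinct hyperedges (its \emph{pages}), which for us must all end at $v$. Let $S_b$ be the union of the pages with $v$ removed.

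\begin{lemma}\label{lem:books}
Fix $A$, and let $b,b'$ range over the books with at most $A$ pages. For every vertex $u$,
\[
\sum_{b:\,u\in S_b}p^{|S_b|}=O_A(1),\qquad\sum_{b,b':\,S_b\cap S_{b'}\supsetneq\{u\}}p^{1+|S_b\cup S_{b'}|}=o(1).
\]
\end{lemma}

\begin{proof}
If $u\in S_b$, reorder the pages of $b$ so that the first one contains $u$. They then form a chain from any set $U$ containing $u$, and each chain arises from $O_A(1)$ books. For $U=\{u\}$ this chain has weight $p^{|S_b|}$, so the first estimate follows from Lemma~\ref{lem:chains}(1).

For the second, it now suffices to fix $U=S_b$ and show that $\sum_{b'}p^{1+|S_{b'}\setminus U|}=o(1)$, where $b'$ satisfies $S_{b'}\cap U\supsetneq\{u\}$. If the spine of $b'$ lies in $U$, the summand is $p$ times the weight of the corresponding chain from $U$, so these terms total $O(p)$. Otherwise the summand equals the weight, and the chain is proper. It is not clean: in a clean chain the first page would meet $U$ only in $u$, and later pages would avoid $U$. So Lemma~\ref{lem:chains}(2) applies.
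\end{proof}

\section{Upper bounds on lower tails}\label{sec:upper}

We include a cap on the size of the random set, which will be needed for the uniform model.

\begin{proposition}\label{prop:upper}
Let $R\sim\Bin(V,p)$ and $0\le m\le\infty$. Then
\[
\log\Pr[X(R)\le L,\ |R|\le m]\le-\min_{q\in[0,p]^V:\,|q|\le m}J_p(q)+o(pN).
\]
\end{proposition}

\begin{proof}
Fix a large even integer $A$, and then an integer $T$ that is large in terms of $A$. Let $\cD$ be the family of sets $S$ with $X(S)\le L$ and $|S|\le m$, and let $Y$ have the law of $R$ given $R\in\cD$. Since $\cD$ is closed under taking subsets,
\[
y_u:=\Pr[u\in Y\mid Y\setminus\{u\}]=p\,\one[Y\cup\{u\}\in\cD]\in[0,p].
\]
In particular, $\E Y^S\le p^{|S|}$ for every $S\subseteq V$.

\step{Step 1: Choosing a window.}
Let $W_1,\dots,W_T\sim\Bin(V,T^{-2})$ be independent of each other and of $Y$ and $R$. Let $\cF_j$ be generated by the sets $W_i$ and $Y\cap W_i$ for $i\le j$. For each $u$, the martingale $(\E[y_u\mid\cF_j])_{j=0}^T$ takes values in $[0,p]$, so the mean squares of its increments sum to at most $p^2$. We can therefore fix $j<T$ such that $x_u=\E[y_u\mid\cF_j]$ and $x_u'=\E[y_u\mid\cF_{j+1}]$ satisfy
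\begin{equation}\label{eq:pin}
\sum_{u\in V}\E(x_u'-x_u)^2\le p^2N/T.
\end{equation}
Put $W=W_1\cup\dots\cup W_j$, so that $\E|W|\le N/T$, and put
\[
Z=Y\setminus W,\qquad q=\E[Z\mid\cF_j],\qquad\rho=\min(1,L/\cH(q)).
\]
Thus $q_u=0$ for $u\in W$, and $q_u=x_u$ for $u\notin W$. We always have $q\in[0,p]^V$ and $|q|\le m$. Define $\theta$, $\pi_v$ and $\Lambda$ using this random choice of $q$ and $\rho$.

\step{Step 2: Changing the measure.}
The parameters $q,\rho$ are functions of $W_1,\dots,W_j$ and $Y\cap W$. For a moment, evaluate these functions with $R$ in place of $Y$, taking $q=0$ and $\rho=1$ where they are undefined. Condition on $W_1,\dots,W_j$ and $R\cap W$, and expose the rest of $R$ in order. Each $v\in W$ contributes the factor $e^p$ to $\Lambda(R\setminus W)$. Each $v\notin W$ contributes a factor with conditional mean $(1-p+\pi_v)e^{p-\pi_v}\le1$. Hence $\E[e^{-p|W|}\Lambda(R\setminus W)]\le1$. Restricting to the event $R\in\cD$ and applying Jensen's inequality, we get
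\[
-\log\Pr[R\in\cD]\ge\E\log\Lambda(Z)-pN/T.
\]
Now take the expectation of \eqref{eq:key} given $\cF_j$. Since $X(Z)\le L$, we have $X(Z)\log\rho\ge L\log\rho$ (if $\rho=0$ then $X(Z)=L=0$). By \eqref{eq:Phi}, we obtain
\begin{equation}\label{eq:reduction}
-\log\Pr[R\in\cD]\ge\E J_p(q)-\E\Big[\sum_{v\in V}\pi_v(Z)-|q|\Big]-pN/T.
\end{equation}
It remains to bound the middle term.

\step{Step 3: Expanding into books.}
For a book $b$ with spine $v$ and $a\le A$ pages, let $c_b=q_ve^{\theta\mu_v(q)}(-\theta)^a/a!$. This coefficient is $\cF_j$-measurable, and $|c_b|\le e^Cp$. The sum of $Z^{S_b}$ over the books with spine $v$ and $a$ pages is $(D_v(Z))_a$, so \eqref{eq:bonf} gives
\[
\sum_{v\in V}\pi_v(Z)\le\sum_bc_bZ^{S_b}.
\]
The same books are the proper chains of length $a$ from $\{v\}$ whose hyperedges end at $v$. So, by Lemma~\ref{lem:chains}(3) and Taylor's theorem,
\[
\sum_bc_bq^{S_b}=\sum_{v\in V}q_ve^{\theta\mu_v(q)}\sum_{a=0}^A\frac{(-\theta\mu_v(q))^a}{a!}+o(pN)\le|q|+\Big(\frac{e^CC^{A+1}}{(A+1)!}+o(1)\Big)pN.
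\]
In view of \eqref{eq:reduction} and the order in which we chose $A$ and $T$, the proposition will follow from
\begin{equation}\label{eq:goal}
\E\sum_bc_b\big(Z^{S_b}-q^{S_b}\big)\le\big(O_A(T^{-1/2})+o(1)\big)pN.
\end{equation}

\step{Step 4: A second-moment estimate.}
Write $S_b^{<u}$ and $S_b^{>u}$ for the parts of $S_b$ before and after $u$. Replacing $q_u$ by $Z_u$ one vertex at a time, we get
\[
\sum_bc_b\big(Z^{S_b}-q^{S_b}\big)=\sum_{u\in V}(Y_u-x_u)\Psi_u,\qquad\Psi_u=\sum_{b:\,u\in S_b}g_{u,b},\qquad g_{u,b}=\one[u\notin W]\,c_b\,Z^{S_b^{<u}}q^{S_b^{>u}}.
\]
Since $\E|g_{u,b}g_{u,b'}|\le e^{2C}p^{1+|S_b\cup S_{b'}|}$, Lemma~\ref{lem:books} gives $\E\Psi_u^2\le O_A(1)+o(1)$.

The key point is that $\Psi_u$ can be estimated accurately from the next sample $W_{j+1}$. Let
\[
\widehat\Psi_u=\sum_{b:\,u\in S_b}g_{u,b}\zeta_{u,b},\qquad\zeta_{u,b}=\prod_{w\in S_b^{<u}}T^2\,\one[w\in W_{j+1}].
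\]
Then $\widehat\Psi_u$ is $\cF_{j+1}$-measurable. The variables $\zeta_{u,b}$ are bounded, have mean $1$, and are independent of $(Y,W_1,\dots,W_j)$. Moreover, $\zeta_{u,b}$ and $\zeta_{u,b'}$ are independent if $S_b\cap S_{b'}=\{u\}$. So Lemma~\ref{lem:books} gives
\[
\E(\widehat\Psi_u-\Psi_u)^2=\sum_{b,b':\,S_b\cap S_{b'}\supsetneq\{u\}}O\big(p^{1+|S_b\cup S_{b'}|}\big)=o(1).
\]
Finally, $\Psi_u$ is a function of $W_1,\dots,W_j$ and $Y\setminus\{u\}$, and $y_u-x_u'$ is orthogonal to $\widehat\Psi_u$. Therefore
\[
\E[(Y_u-x_u)\Psi_u]=\E[(y_u-x_u)\Psi_u]=\E[(y_u-x_u')(\Psi_u-\widehat\Psi_u)]+\E[(x_u'-x_u)\Psi_u].
\]
The first term on the right is $o(p)$, because $|y_u-x_u'|\le p$. By \eqref{eq:pin} and the Cauchy--Schwarz inequality, the second terms sum over $u$ to at most $(O_A(1)+o(1))pN/\sqrt T$. This proves \eqref{eq:goal}.
\end{proof}

\section{Lower bounds on lower tails}\label{sec:lower}

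Here too we control the size of the random set, so that one statement serves both models.

\begin{proposition}\label{prop:lower}
Suppose that $pN\to\infty$, and fix $B\ge1$. Let $R\sim\Bin(V,p)$, let $q^*\in[0,Bp]^V$, and let $m=\lfloor|q^*|\rfloor$. Then
\[
\log\Pr[X(R)\le L,\ |R|=m]\ge-J_p(q^*)-o(pN).
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and let $q_v=q^*_v+\eta p$ for each $v$. The extra weight will allow us to delete some vertices at the end. Note that $\eta p\le q_v\le(B+1)p$ and $J_p(q)\le J_p(q^*)+O_B(\eta pN)$.

\step{Step 1: The process.}
Let $T$ be a large constant. By considering a random partition, we can split $V$ into parts $V_1,\dots,V_T$ so that at most $r^2|\cH|/T$ hyperedges have two vertices in the same part. Discard these hyperedges, and call the remaining hypergraph $\cG$; it is still degree-bounded. Order $V$ so that each $V_t$ precedes $V_{t+1}$. Until Step~4, hyperedges, chains, $X$, $D_v$, $\mu_v$, $\pi_v$ and $\Lambda$ all refer to $\cG$.

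Put $L'=L+\eta pN/3$ and $\rho=\min(1,L'/\cG(q))$. Since $\cG(q)=O(pN)$, the parameter $\rho$ is bounded away from zero. Build a random set $Y$ by scanning $V$ in order and including $v$ with probability $\pi_v(Y)$, as in \eqref{eq:pi}. These probabilities are $O_B(p)$, so the expected number of discarded hyperedges inside $Y$ is $O_B(pN/T)$. Choose $T$ so that this number of hyperedges is at most $\eta pN/3$ with probability at least $1/2$.

\step{Step 2: Inclusion probabilities.}
We claim that for every set $S$ of bounded size,
\begin{equation}\label{eq:inclusion}
\Pr[S\subseteq Y]=(1+o(1))\,\rho^{X(S)}q^S.
\end{equation}
We prove this for $S\subseteq V_1\cup\dots\cup V_t$ by induction on $t$, for all size bounds simultaneously. The case $t=0$ is trivial. For $t\ge1$, let $S'=S\setminus V_t$ and $S''=S\cap V_t$, and let $\mu=\sum_{v\in S''}\mu_v(q)=O(1)$. Let $D$ count the hyperedges $e\not\subseteq S$ that end in $S''$ and have $e^-\subseteq Y$.

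If $e$ ends in $V_t$, then $e^-$ lies in the earlier parts. So, given the choices in the earlier parts, the vertices of $V_t$ are included independently. When $S'\subseteq Y$ we have $\sum_{v\in S''}D_v(Y)=X(S)-X(S')+D$, and hence
\begin{equation}\label{eq:induct}
\Pr[S\subseteq Y\mid S'\subseteq Y]=q^{S''}e^{\theta\mu}\rho^{X(S)-X(S')}\,\E[\rho^D\mid S'\subseteq Y].
\end{equation}
For fixed $a$, the factorial moment $\E[(D)_a\mid S'\subseteq Y]$ is a sum over the proper chains of length $a$ from $S$ whose hyperedges end in $S''$. The set $Q$ of new vertices of such a chain lies in the earlier parts. By induction, the chain contributes
\[
\Pr[Q\subseteq Y\mid S'\subseteq Y]=(1+o(1))\,\rho^{X(S'\cup Q)-X(S')}q^Q.
\]
The exponent of $\rho$ is always nonnegative. It is zero for a clean chain, since then the only hyperedges inside $S\cup Q$ but not inside $S$ are those of the chain, and these meet $S''$. By Lemma~\ref{lem:chains}(2) and~(3), the factorial moment is therefore $\mu^a+o(1)$. Applying \eqref{eq:bonf} with large odd and even $A$ gives $\E[\rho^D\mid S'\subseteq Y]=e^{-\theta\mu}+o(1)$. Together with \eqref{eq:induct} and the induction hypothesis for $S'$, this proves \eqref{eq:inclusion}.

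\step{Step 3: Concentration.}
Let $S,S'$ range over singletons and hyperedges, so $\sum_Sp^{|S|}=O(pN)$. If $S,S'$ are disjoint and $X(S\cup S')=X(S)+X(S')$, then $\operatorname{Cov}(Y^S,Y^{S'})=o(p^{|S|+|S'|})$ by \eqref{eq:inclusion}. Otherwise the covariance is $O(p^{|S\cup S'|})$, and $S'\setminus S$ is the set of new vertices of a chain of length at most two from $S$. By Lemma~\ref{lem:chains}(1), these latter covariances total $O(pN)$. So for any bounded coefficients $c_S$, the sum $\sum_Sc_SY^S$ has variance $o((pN)^2)$, and by Chebyshev's inequality it equals $\sum_Sc_S\rho^{X(S)}q^S+o(pN)$ with probability $1-o(1)$.

We apply this to $|Y|$, to $X(Y)$, and to the first sum in \eqref{eq:key}. Also, $|Y|-\sum_v\pi_v(Y)$ is a sum of martingale differences, with mean zero and variance $O(pN)$. So, with probability $1-o(1)$,
\[
|Y|=|q|+o(pN),\qquad X(Y)=\rho\,\cG(q)+o(pN)\le L'+o(pN),
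\]
and, using $\rho\,\cG(q)\log\rho=L'\log\rho$ together with \eqref{eq:key} and \eqref{eq:Phi},
\[
\log\Lambda(Y)=I_p(q)+\Phi_{L'}(\cG(q))+o(pN)\le J_p(q)+o(pN).
\]

\step{Step 4: Changing the measure and deleting vertices.}
From now on $X$ counts all hyperedges of $\cH$ again. By Steps~1 and~3, there is a family $\cA$ with $\Pr[Y\in\cA]\ge1/3$ such that every $S\in\cA$ satisfies
\[
X(S)\le L+\tfrac34\eta pN,\qquad\tfrac34\eta pN\le|S|-m\le2\eta pN,\qquad\log\Lambda(S)\le J_p(q)+o(pN).
\]
For such $S$,
\[
\frac{\Pr[Y=S]}{\Pr[R=S]}=\prod_{v\in S}\frac{\pi_v(S)}p\prod_{v\notin S}\frac{1-\pi_v(S)}{1-p}=\Lambda(S)\,e^{O(p^2N)}.
\]
Thus $\log\Pr[R\in\cA]\ge-J_p(q)-o(pN)$.

Every $S\in\cA$ contains an $m$-set spanning at most $L$ hyperedges: delete $|S|-m$ vertices one by one, each from a surviving hyperedge as long as there is one. An $m$-set has at most $\binom Ni$ supersets of size $m+i$, and each is $(p/(1-p))^i\le(2p)^i$ times as likely to equal $R$. Consequently
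\[
\frac{\Pr[R\in\cA]}{\Pr[X(R)\le L,\ |R|=m]}\le\sum_{i\le2\eta pN}\binom Ni(2p)^i\le\eta^{-2\eta pN}(1+2\eta p)^N\le\exp\big(2\eta\log(e/\eta)\,pN\big).
\]
The total error is at most $O_B(\eta\log(e/\eta))pN+o(pN)$. Since $\eta$ was arbitrary, the proposition follows.
\end{proof}

\section{Deducing the main theorems}\label{sec:reductions}

\subsection{Binomial random subsets}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Recall that $\KL(q\,\|\,p)=I_p(q)+o(pN)$ on $[0,p]^V$. The upper bound is Proposition~\ref{prop:upper} with $m=\infty$. If $pN\to\infty$, the lower bound follows by applying Proposition~\ref{prop:lower} to a minimiser.

Passing to a subsequence, only the degenerate case $pN=O(1)$ remains. The degrees $d$ of the $(r-1)$-sets satisfy $\sum d=r|\cH|$ and $\sum d(d-1)\le N^2\Gamma$. So $(r|\cH|)^2\le N^{r-1}(r|\cH|+N^2\Gamma)$ by the Cauchy--Schwarz inequality. Multiplying by $p^{2r}$ gives
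\[
(r\,\E X(R))^2\le Cp(pN)^r+C\lambda(pN)^{r+1}=o((pN)^2).
\]
Hence $\log\Pr[X(R)\le L]\ge\log(1-\E X(R))=-o(pN)$. This suffices, as the minimum is nonnegative.
\end{proof}

\subsection{Uniform random subsets}
The next lemma restores missing weight, at a price of $\log B$ per unit. It handles both bounds.

\begin{lemma}\label{lem:rescale}
There is $B=B(r,C)\ge1$ with the following property. Let $m=pN$. For every $q\in[0,Bp]^V$ with $|q|\le m$, there is $q'\in[0,2Bp]^V$ with $|q'|=m$ and
\[
J_p(q')\le J_p(q)+(m-|q|)\log B.
\]
\end{lemma}

\begin{proof}
Write $|q|=(1-\eta)m$, and suppose that the constant weighting $q'=p\one$ does not work. Then
\[
0\le J_p(q)+\eta m\log B<\Phi_L(\cH(p\one))\le\cH(p\one)\le Cm.
\]
This forces $L<Cm$ and $I_p(q)\le Cm$. It also gives $\cH(q)\le2\Phi_L(\cH(q))+2L\le4Cm$, and $\eta\le C/\log B\le1/2$ for large $B$. Take $q'=sq$, where $s=1/(1-\eta)\le1+2\eta$. Then $I_p(q')=sI_p(q)+m(\log s-s+1)\le sI_p(q)$ and $\cH(q')=s^r\cH(q)$. Since $\Phi_L$ is $1$-Lipschitz, $J_p(q')\le J_p(q)+O_{r,C}(\eta m)$, which is enough for large $B$.
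\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Now $m=pN\to\infty$. Take $B$ from Lemma~\ref{lem:rescale}, and recall that a binomial random set conditioned to have size $m$ is uniform.

For the upper bound, let $R'\sim\Bin(V,Bp)$. Then
\[
\Pr[X(R)\le L]\le\frac{\Pr[X(R')\le L,\ |R'|\le m]}{\Pr[|R'|=m]}.
\]
Since $\cH$ is $(B\lambda,CB^{r-1};Bp)$-degree-bounded, Proposition~\ref{prop:upper} bounds the numerator by $\exp(-J_{Bp}(q)+o(m))$ for some $q\in[0,Bp]^V$ with $|q|\le m$. By direct calculation and Stirling's formula,
\[
J_{Bp}(q)=J_p(q)-|q|\log B+(B-1)m,\qquad\log\Pr[|R'|=m]=m\log B-(B-1)m+o(m).
\]
So, with $q'$ as in Lemma~\ref{lem:rescale},
\[
-\log\Pr[X(R)\le L]\ge J_p(q)+(m-|q|)\log B-o(m)\ge J_p(q')-o(m).
\]
As $|q'|=m$ and $\KL(q'\,\|\,p)=I_p(q')+o(m)$, this is the required bound.

For the lower bound, let $q^*$ attain the minimum in the theorem, and let $q_v=\min(q^*_v,Bp)$. Since $\partial I_p/\partial q_v=\log(q_v/p)$ and $\Phi_L(\cH(\cdot))$ is nondecreasing, we have $J_p(q)+(m-|q|)\log B\le J_p(q^*)$. So Lemma~\ref{lem:rescale} gives $q'\in[0,2Bp]^V$ with $|q'|=m$ and $J_p(q')\le J_p(q^*)$. Applying Proposition~\ref{prop:lower} to $q'$ and $R''\sim\Bin(V,p)$, we get
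\[
\log\Pr[X(R)\le L]\ge\log\Pr[X(R'')\le L,\ |R''|=m]\ge-J_p(q^*)-o(m).
\]
We conclude using $I_p(q^*)\le\KL(q^*\,\|\,p)$.
\end{proof}

\subsection{Subgraph counts}
It remains to verify the degree conditions for copies of $H$. This is standard (compare \cite[Lemma~7.1]{JPPS2}).

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $r=e(H)$ and $h=v(H)$. Two edges of $H$ share a vertex, since otherwise $d_2(H)\le1/2=d_2(2K_2)$. So $H$ properly contains a two-edge path, and $d_2(H)>1$. It follows that $H$ has minimum degree at least $2$, because deleting a vertex of degree at most $1$ would increase $d_2$.

Let $V=E(K_n)$, and let the hyperedges of $\cH$ be the edge sets of the copies of $H$. In case (2), put $p=m/N$. In both cases $p\to0$, $pN\to\infty$ and $n^{h-2}p^{r-1}=\Theta(1)$. If $s$ edges of $K_n$ form a graph $H'$ contained in some copy of $H$, then the number of such copies is
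\[
O\big(n^{h-v(H')}\big)=O\bigg(\frac{p^{s-r}}{n^{v(H')-2}p^{s-1}}\bigg).
\]
The denominator is $1$ if $s=1$. If $2\le s\le r-1$, it tends to infinity because $d_2(H')<d_2(H)$.

Finally, suppose that $S\cup\{u\}$ and $S\cup\{v\}$ are copies of $H$, for distinct edges $u,v\notin S$. By the minimum degree condition, the edges in $S$ cover the endpoints of both $u$ and $v$, of which there are at least three. Hence $\Gamma=O(n^{h-3})=O(p^{1-r}/n)$. So $\cH$ is $(o(1),O(1);p)$-degree-bounded, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
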